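\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\sB}{\mathcal B}
\newcommand{\sF}{\mathcal F}
\newcommand{\sH}{\mathcal H}
\newcommand{\sM}{\mathcal M}
\newcommand{\sS}{\mathcal S}
\newcommand{\sW}{\mathcal W}
\newcommand{\fM}{\mathfrak M}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\hf}{\tfrac12}

\title[Lerch $L$-functions and $L^p$ spectral theory]{Lerch $L$-Functions and $L^p$ Spectral Theory on the Heisenberg Nilmanifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lagarias showed that Lerch $L$-functions on the critical line are Eisenstein series for a second order operator $\Delta_L$ on $L^2(H(\ZZ)\backslash H(\RR))$. This paper extends his theorem from $L^2$ to $L^p$ for all $1\le p\le\infty$. For each nontrivial central character the $L^p$-spectrum is parametrized by the strip $|\Re(s)-\frac12|\le|\frac1p-\frac12|$. For $p<2$ the Lerch $L$-functions are the only eigenfunctions, and we determine exactly which sequences on the critical line give a complete system. The Eisenstein expansion is Gauss summable in $L^p$ if and only if $1<p<\infty$. The summability follows from a spectral multiplier theorem whose order of smoothness is best possible.
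\end{abstract}

\maketitle

\section{Introduction}

The \emph{Lerch zeta function} $\zeta(s,a,c)=\sum_{n\ge0}e^{2\pi ina}(n+c)^{-s}$ has two symmetrized forms
\begin{equation}\label{Lpm}
L^{\pm}(s,a,c)=\sum_{n\in\ZZ}(\sgn(n+c))^k e^{2\pi ina}|n+c|^{-s},\qquad \pm=(-1)^k .
\end{equation}
They satisfy $\Delta_LL^\pm=(\frac12-s)L^\pm$, where
$\Delta_L=\frac1{2\pi i}\partial_a\partial_c+c\,\partial_c+\frac12$.
Let $\sH_1^p$ be the space of $L^p$-functions on the nilmanifold $H(\ZZ)\backslash H(\RR)$ with central character $e^{2\pi iz}$. Lagarias \cite[Theorems 1.1 and 9.5]{La} proved that $\Delta_L$ has purely continuous spectrum on $\sH^2_1$, parametrized by the critical line, and that smooth functions can be expanded in the functions $L^\pm(\frac12+i\tau,a,c)$.

These functions are not in $L^2$, but they are in $L^p$ for every $p<2$. It is therefore natural to ask what form the theorem takes in $L^p$. The following answer is the case $(N,d)=(1,1)$ of the results in Section \ref{s2}.

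\begin{theorem}
Let $1\le p\le\infty$, and let $\Delta_L$ act on $\sH_1^p$ with its maximal domain.
\begin{enumerate}
\item The number $\frac12-s$ is in the spectrum if and only if $|\Re(s)-\frac12|\le|\frac1p-\frac12|$. For $p=1$ and $p=\infty$ this is the closed critical strip.
\item If $p<2$, each interior point of the strip gives an eigenvalue, and the eigenspace has basis $L^\pm(s,a,c)$. For distinct real numbers $\tau_j$, the functions $L^\pm(\frac12+i\tau_j,a,c)$ span a dense subspace of $\sH_1^p$ if and only if
\[
\sum_j\exp\Big(-\frac{\pi p}{2-p}\,|\tau_j|\Big)=\infty .
\]
\item The Gauss means of the Eisenstein expansion of $F$ converge to $F$ in norm for every $F\in\sH_1^p$ if and only if $1<p<\infty$.
\end{enumerate}
\end{theorem}

\subsection{Previous work}
The Hilbert space theory is that of \cite{La}. In the case $N=1$, Lagarias and Li determined which Lerch functions lie in $L^p$ \cite[Theorem 2.4]{LL1}, and showed that the two-variable Hecke operators are bounded and invertible on $L^p$ \cite[Theorem 2.1]{LL4}. Their membership theorem supplies the eigenfunctions in (2). We know of no earlier determination, for any $p\ne2$, of the spectrum of $\Delta_L$, of its complete systems of eigenfunctions, or of its multipliers.

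\subsection{Present paper}
In \cite{La} the Weil-Brezin map identifies $\sH_1^2$ with $L^2(\RR)$, and $\Delta_L$ with the generator of the dilation group. This method stops at $p=2$. For $p\ne2$ the preimage of $\sH_1^p$ is not $L^p(\RR)$, and we show that irrational dilations are unbounded on it.

We split the phase plane into the bands $|x|\le1$ and $|\xi|\le1$ and the dyadic boxes $|x|\asymp2^j$, $|\xi|\asymp2^k$. On the bands the norm is comparable to $\|f\|_p$ and $\|\hat f\|_p$, respectively. The bands behave like two cusps and produce the two edges of the spectrum. On the boxes $\Delta_L$ is elliptic, of size $2^{j+k}$. Its commutators with position and momentum act on multipliers as difference operators, and this gives sharp kernel estimates.

\subsection{Related work}
A $p$-dependent spectrum is familiar from noncompact hyperbolic manifolds, see Davies, Simon and Taylor \cite{DST}. That $L^p$-multipliers must be holomorphic was found for symmetric spaces by Clerc and Stein \cite{CS}. Our splitting of a multiplier into short and long propagation times follows Taylor \cite{T89}. Indefinite second order operators on $H(\RR)$ itself were analyzed by M\"uller and Ricci \cite{MR}, and Euclidean multipliers with multiparameter homogeneity by Carbery and Seeger \cite{CaS}. A contrast between rational and irrational times is known for the Schr\"odinger equation on the circle \cite{KR}, \cite{T03}. Bahouri and Fischer \cite{BF} recently proved an $L^2$ to $L^4$ restriction theorem on the same nilmanifold for the sub-Laplacian, whose spectrum is discrete.

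\medskip
\paragraph{\bf Notation.}
We put $e(x)=e^{2\pi ix}$, $\br\tau=(1+|\tau|^2)^{1/2}$, $\sigma=\Re(s)$, and $\sF f(\xi)=\hat f(\xi)=\int f(x)e(-x\xi)\,dx$. The conjugate exponent of $p$ is $p'$, and
\[
\delta=\Big|\frac1p-\frac12\Big|,\qquad \Sigma_p=\{s:|\sigma-\hf|\le\delta\}.
\]
The interior of $\Sigma_p$ is $\Sigma_p^\circ$. Norms and inner products of functions of $(a,c)$ are taken over $[0,1]^2$. Implied constants may depend on the exponents, on $N$, and on fixed cutoff functions.

\section{Main Results}\label{s2}

Fix an integer $N\ne0$, a positive divisor $d$ of $N$, and a Dirichlet character $\chi$ modulo $d$, extended by zero to non-integers. We suppress the central character $e(Nz)$. Thus $\sH_N^p$ is the space of functions with $\|F\|_p<\infty$ and
\[
F(a+1,c)=F(a,c),\qquad F(a,c+1)=e(-Na)F(a,c).
\]
The operator
\[
\Delta_L=\frac1{2\pi i}\partial_a\partial_c+Nc\,\partial_c+\frac N2
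\]
acts on distributions on $\RR^2$. Its domain in $\sH^p_N$ consists of all $F$ with $\Delta_LF\in\sH_N^p$. The twisted Weil-Brezin map is
\[
\sW_{N,d}(\chi)f(a,c)=\sqrt{C_{N,d}}\sum_{n\in\ZZ}\chi\Big(\frac{nd}N\Big)f(n+Nc)e(na),\qquad C_{N,d}=\frac{|N|}{\varphi(d)} .
\]
It is isometric on $L^2(\RR)$ \cite[Lemma 5.3]{La} and extends to tempered distributions. We write $\sH^p=\sH_N^p\cap\sW_{N,d}(\chi)\sS'(\RR)$. The Lerch $L$-functions are
\[
L^\pm(s)=C_{N,d}^{-1/2}\,\sW_{N,d}(\chi)h_{k,s},\qquad h_{k,s}(x)=(\sgn x)^k|x|^{-s},\quad 0<\sigma<1 .
\]
Their eigenvalue is $N(\frac12-s)$. The operator $A=i\Delta_L/N$ is self-adjoint on $\sH^2$ and multiplies $L^\pm(\frac12+i\tau)$ by $\tau$.

In Section \ref{s5} we prove the next two results, using an embedding theorem from Section \ref{s4}.

\begin{theorem}[$L^p$-Spectrum]\label{spec}
Let $1\le p\le\infty$, and let $\Delta_s=\Delta_L-N(\frac12-s)$ act on $\sH^p$.
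\begin{enumerate}
\item $\Delta_s$ has a bounded inverse if and only if $s\notin\Sigma_p$. If $p<\infty$, the smooth functions form a core.
\item Let $s\in\Sigma_p^\circ$. If $p<2$, then $\Delta_s$ is surjective and its kernel has basis $L^\pm(s)$. If $p>2$, then $\Delta_s$ is injective and its range is the set of $F$ with $\br{F,L^\pm(1-\bar s)}=0$ for both signs.
\item If $s\in\partial\Sigma_p$, then $\Delta_s$ is injective and its range is not closed.
\end{enumerate}
\end{theorem}

\begin{theorem}[Completeness Criterion]\label{muntz}
Let $1\le p<2$ and let $\tau_j$ be distinct real numbers. The functions $L^\pm(\frac12+i\tau_j)$ span a dense subspace of $\sH^p$ if and only if $\sum_je^{-\pi|\tau_j|/(2\delta)}=\infty$.
\end{theorem}

In Section \ref{s6} we study the operators $m(A)$, $m\in L^\infty(\RR)$, defined on $\sH^2$ by the spectral theorem. We call $m(A)$ bounded on $\sH^p$ if it is bounded on $\sH^2\cap\sH^p$ in the $L^p$-norm. Let $\fM_p$ be the space of those $m$ which extend to bounded holomorphic functions on $|\Im\tau|<\delta$ whose boundary functions $m(\cdot\pm i\delta)$ are Fourier multipliers of $L^p(\RR)$. Its norm is the sum of the two multiplier norms. Smoothness on the real axis is measured by
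\[
\|m\|_{(\beta)}=\sup_{\tau}|m(\tau)|+\sup_{\tau,\,h\ne0}\Big(\frac{\br\tau}{|h|}\Big)^{\beta}|m(\tau+h)-m(\tau)|,\qquad0<\beta\le1 .
\]

\begin{theorem}[Sharp Multiplier Theorem]\label{mult}
Let $1<p<\infty$, $p\ne2$.
\begin{enumerate}
\item If $m(A)$ is bounded on $\sH^p$, then $m\in\fM_p$.
\item If $m\in\fM_p$ and $\|m\|_{(\beta)}<\infty$ for some $\beta>2\delta$, then $m(A)$ is bounded on $\sH^p$, with norm $\ll\|m\|_{\fM_p}+\|m\|_{(\beta)}$.
\item There is an $m\in\fM_p$ with $\|m\|_{(2\delta)}<\infty$ for which $m(A)$ is unbounded on $\sH^p$.
\end{enumerate}
\end{theorem}

In Section \ref{s7} we apply this to the Eisenstein expansion. We also treat the dilations $V(t)$, which correspond under $\sW_{N,d}(\chi)$ to $U(t)f(x)=|t|^{1/2}f(tx)$.

\begin{theorem}[Eisenstein Expansion in $L^p$]\label{expand}
Put $G_\epsilon=e^{-\epsilon A^2}$ for $\epsilon>0$.
\begin{enumerate}
\item If $F\in\sH^p$ with $2<p\le\infty$, then
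\[
G_\epsilon F=\frac{C_{N,d}}{4\pi}\sum_\pm\int_{-\infty}^\infty e^{-\epsilon\tau^2}\br{F,L^\pm(\hf+i\tau)}\,L^\pm(\hf+i\tau)\,d\tau .
\]
The inner products converge absolutely. So does the $\tau$-integral, both in $\sH^1$ and at each point with $Na,Nc\notin\ZZ$.
\item Each $G_\epsilon$ is bounded on $\sH^p$ for $1\le p\le\infty$. One has $\|G_\epsilon F-F\|_p\to0$ as $\epsilon\to0$ for all $F\in\sH^p$ if and only if $1<p<\infty$.
\item A summation factor is necessary: if $p>2$ and $0\ne F\in\sH^p$, then $\mathbf 1_{[-T,T]}(A)F\notin\sH^p$ for every $T>0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Dilations]\label{dil}
Let $1<p<\infty$, $p\ne2$, $t\ne0$ and $r\ge0$. Then $V(t)\br A^{-r}$ is bounded on $\sH^p$ if and only if $t$ is rational or $r\ge\delta$.
\end{theorem}

\section{Preliminary Results}\label{s3}

\subsection{The spaces $X_p$}
The map $\sW f(a,c)=\sum_nf(n+c)e(na)$ is unitary from $L^2(\RR)$ onto $\sH_1^2$. It carries the Schwartz space $\sS$ onto the smooth functions, and it extends by duality to $\sS'$ (see \cite[Chapter 8]{Gr}). Define
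\[
X_p=\{f\in\sS':\sW f\in\sH_1^p\},\qquad\|f\|_{X_p}=\|\sW f\|_p .
\]
These spaces decrease as $p$ increases, and $\sS$ is dense in $X_p$ for $p<\infty$.

\begin{lemma}\label{basic}
The Fourier transform and complex conjugation are isometries of $X_p$, and $X_p\subset L^p_{\rm loc}(\RR)$. If $f$ is supported in $[-2,2]$, then $\|f\|_{X_p}\le4\|f\|_p$. If $p\ge2$, then
\begin{equation}\label{lower}
\max\big(\|f\|_2,\|f\|_p,\|\hat f\|_p\big)\le\|f\|_{X_p}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\sW\bar f(a,c)=\overline{\sW f(-a,c)}$, and Poisson summation gives $\sW\hat f(a,c)=e(-ac)\sW f(-c,a)$. The numbers $f(n+c)$ are the Fourier coefficients of $\sW f(\cdot,c)$, which gives the local statements. For $p\ge2$ their $\ell^p$-norm is at most their $\ell^2$-norm, which is at most $\|\sW f(\cdot,c)\|_{L^p[0,1]}$. This gives \eqref{lower}.
\end{proof}

It follows that $(f,g)=\int fg$ extends to a pairing of $X_p$ with $X_{p'}$, under which $X_p^*=X_{p'}$ for $p<\infty$. Put $D=x\frac d{dx}+\frac12$.

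\begin{lemma}\label{reduce}
The map $\sW_{N,d}(\chi)$ is an isomorphism from $X_p$ onto $\sH^p$ which carries $ND$ to $\Delta_L$. The space $\sH_N^p$ is the topological direct sum of these spaces over the $|N|$ pairs $(d,\chi)$.
\end{lemma}

\begin{proof}
We use the additive decomposition of Auslander and Brezin \cite{AB}. The map $F\mapsto e(a)F(a,c+1/N)$ is an isometry of $\sH_N^p$ whose $|N|$-th power is the identity. Hence $\sH_N^p$ is the direct sum of its eigenspaces. By substitution, the eigenspace for $e(-\nu/N)$ consists of the functions $G(a+\nu/N,Nc)$ with $G\in\sH_1^p$. It is therefore the isometric image of $X_p$ under
\[
f\mapsto\sum_ne(\nu n/N)f(n+Nc)e(na).
\]
Termwise differentiation shows that this map carries $ND$ to $\Delta_L$. The functions $e(\nu n/N)$ and the functions $\chi(nd/N)$ are two bases for the functions on $\ZZ/N\ZZ$. So the two families of maps differ by a constant invertible matrix.
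\end{proof}

From now on we work on $X_p$. There $A=iD$ and $U(e^u)=e^{-iuA}$. The transpose of $m(A)$ is $m(-A)=\sF m(A)\sF^{-1}$, so
\begin{equation}\label{dual}
\|m(A)\|_{X_p\to X_p}=\|m(A)\|_{X_{p'}\to X_{p'}} .
\end{equation}

\subsection{Lerch functions and Mellin transforms}
We need a quantitative form of part of \cite[Theorem 2.4]{LL1}.

\begin{lemma}\label{lerch}
Let $1\le p<2$. Then $s\mapsto h_{k,s}$ is holomorphic from $\Sigma_p^\circ$ to $X_p$, the function $\sW h_{k,s}$ is the sum of the series \eqref{Lpm}, and
\[
\|h_{k,s}\|_{X_p}\ll(1+|s|)\big(\delta-|\sigma-\hf|\big)^{-2}.
\]
\end{lemma}

\begin{proof}
Let $|a|_\TT$ be the distance from $a$ to $\ZZ$. Estimate the terms with $|n+c|\le2/|a|_\TT$ trivially, and the others by partial summation. This shows that the series converges for $a,c\notin\ZZ$, with all partial sums
\begin{equation}\label{point}
\ll\frac{1+|s|}{\sigma(1-\sigma)}\big(|c|_\TT^{-\sigma}+|a|_\TT^{\sigma-1}\big).
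\end{equation}
The right side is in $L^p$ for $s\in\Sigma_p^\circ$, and its norm satisfies the stated bound. The partial sums are the images of the functions $h_{k,s}\mathbf 1_{[-n,n)}$ and are holomorphic in $s$. Dominated convergence finishes the proof.
\end{proof}

For $f\in\sS$ put $\sM_kf(s)=(f,h_{k,1-s})$, $k=0,1$. On the critical line the pair $(\sM_0,\sM_1)$ extends to a unitary map from $L^2(\RR)$ onto two copies of $L^2(\RR,d\tau/4\pi)$. It turns $m(A)$ into multiplication by $m(\tau)$.

For $f\in X_p$ with $p>2$, the same formula defines a holomorphic function $\sM_kf$ on $\Sigma_p^\circ$, by Lemma \ref{lerch}. The two definitions agree almost everywhere on the critical line. To see this, approximate $f$ by Schwartz functions in $X_q$ for some finite $q\in(2,p]$.

\section{An Embedding Theorem}\label{s4}

\subsection{Dyadic blocks}
Let $Q$ be multiplication by $x$ and let $P=\frac1{2\pi i}\frac d{dx}$, so that $A=-2\pi QP+\frac i2$. Choose a real even $\phi_0\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and put $\phi(x)=\phi_0(x)-\phi_0(2x)$. Choose a real $\tilde\phi\in C_c^\infty(\RR\setminus\{0\})$ equal to $1$ on $\frac18\le|x|\le8$. For $j,k\ge1$ put $\phi_j=\phi(2^{-j}\cdot)$, $\tilde\phi_j=\tilde\phi(2^{-j}\cdot)$ and
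\[
\Pi_{jk}=\phi_j(Q)\phi_k(P),\qquad\tilde\Pi_{jk}=\tilde\phi_j(Q)\tilde\phi_k(P),\qquad T=2^{j+k}.
\]
The symbol $\sB$ will stand for any finite sum of operators $c_{jk}\,\alpha(2^{-j}Q)\gamma(2^{-k}P)$. Here the $c_{jk}$ are bounded, and $\alpha,\gamma\in C_c^\infty(\RR\setminus\{0\})$ and the number of terms are independent of $j,k$. The sum may change at each occurrence.

\begin{lemma}\label{block}
We have
\begin{gather}
[Q,\sB]=2^{-k}\sB,\quad[P,\sB]=2^{-j}\sB,\quad\sB Q=2^j\sB,\quad\sB P=2^k\sB,\label{rules}\\
\sB=T^{-1}(\sB A+\sB).\label{ell}
\end{gather}
For $\nu=0,1,2$ and $0\le r\le1$, with ${\rm HS}$ the Hilbert-Schmidt norm,
\begin{equation}\label{HS}
\|\sB\br A^{-\nu}\|_{\rm HS}\ll T^{1/2-\nu},\qquad\sum_{j,k}T^{2r}\|\sB g\|_2^2\ll\|\br A^rg\|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
The rules \eqref{rules} follow from $[Q,\gamma(P)]=\frac i{2\pi}\gamma'(P)$ and $[P,\alpha(Q)]=\frac1{2\pi i}\alpha'(Q)$. Dividing $\alpha(x)$ by $x$ and $\gamma(\xi)$ by $\xi$ gives $\sB=T^{-1}Q\sB P=T^{-1}(\sB QP+[Q,\sB]P)$, which is \eqref{ell}.

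The first estimate for $\nu=0$ follows from $\|\alpha(Q)\gamma(P)\|_{\rm HS}=\|\alpha\|_2\|\gamma\|_2$, and \eqref{ell} then gives $\nu=1,2$. The second holds for $r=0$ by bounded overlap, summing first in $j$ and then in $k$. It holds for $r=1$ by \eqref{ell}, and for $0<r<1$ by interpolation.
\end{proof}

\subsection{Square functions}
Define
\[
Sg=\Big(\sum_{j,k\ge1}|\sW\Pi_{jk}g|^2\Big)^{1/2},
\]
and define $\tilde Sg$ in the same way using $\tilde\Pi_{jk}$.

\begin{lemma}\label{LP}
For $1<q<\infty$ we have $\|\tilde Sf\|_q\ll\|f\|_{X_q}$. For $2\le p<\infty$ and $g\in L^2(\RR)$ we have
\[
\|g\|_{X_p}\ll\|g\|_p+\|\hat g\|_p+\|Sg\|_p .
\]
\end{lemma}

\begin{proof}
For signs $\varepsilon_j$ put $\theta_\varepsilon=\sum_{j\ge1}\varepsilon_j\phi_j$ and $\tilde\theta_\varepsilon=\sum_{j\ge1}\varepsilon_j\tilde\phi_j$. For fixed $c\in[0,1]$, the operator $\tilde\theta_\varepsilon(Q)$ acts on $\sW f(\cdot,c)$ as the Fourier multiplier $n\mapsto\tilde\theta_\varepsilon(n+c)$. By the Marcinkiewicz theorem it is uniformly bounded on $X_q$. So is its Fourier conjugate $\tilde\theta_\varepsilon(P)$. Applying Khintchine's inequality in two independent sequences of signs to $\tilde\theta_\varepsilon(Q)\tilde\theta_{\varepsilon'}(P)f$ proves the first claim.

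For $h\in\sS$ we have
\[
\br{g,h}=\br{\phi_0(P)g,h}+\mathbb E\,\br{\phi_0(Q)\theta_\varepsilon(P)g,\tilde\theta_\varepsilon(P)h}+\sum_{j,k\ge1}\br{\Pi_{jk}g,\tilde\Pi_{jk}h}.
\]
The operators $\theta_\varepsilon(P)$ are uniformly bounded on $L^p(\RR)$. By Lemma \ref{basic} the first two terms are therefore $\ll(\|\hat g\|_p+\|g\|_p)\|h\|_{X_{p'}}$. The third is at most $\|Sg\|_p\|\tilde Sh\|_{p'}\ll\|Sg\|_p\|h\|_{X_{p'}}$.
\end{proof}

\begin{prop}[Embedding Theorem]\label{embed}
Let $2\le p\le\infty$. Suppose that $r\ge\delta$, with $r>\frac12$ if $p=\infty$. Then for $g\in L^2(\RR)$,
\[
\|g\|_{X_p}\ll\|g\|_p+\|\hat g\|_p+\|\br A^rg\|_2 .
\]
Moreover $\|Sg\|_p\ll\|\br A^\delta g\|_2$.
\end{prop}

\begin{proof}
We may assume $r\le1$. The function $h=\Pi_{jk}g$ is smooth and supported in $|x|\le2^{j+1}$. We have
\[
|h(x)|^2\le\int_x^{x+2^{-k}}\big(2^k|h|^2+2|hh'|\big).
\]
Sum this over $x=n+c$ and apply the Cauchy-Schwarz inequality to the $O(2^j)$ terms of $\sW h$. The result is $\|h\|_{X_\infty}\ll T^{1/2}(\|h\|_2+\|2^{-k}Ph\|_2)$. H\"older's inequality then gives
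\[
\|h\|_{X_p}\ll T^{\delta}\big(\|h\|_2+\|2^{-k}Ph\|_2\big).
\]
By \eqref{rules} both $h$ and $2^{-k}Ph$ have the form $\sB g$. Hence \eqref{HS} yields
\[
\sum_{j,k}T^{2(r-\delta)}\|\Pi_{jk}g\|_{X_p}^2\ll\|\br A^rg\|_2^2 .
\]
For $r=\delta$, Minkowski's inequality gives the bound for $Sg$, and Lemma \ref{LP} settles the case $p<\infty$. For $p=\infty$ write
\[
g=\phi_0(P)g+\phi_0(Q)(1-\phi_0(P))g+\sum_{j,k\ge1}\Pi_{jk}g .
\]
The first two terms have norm $\ll\|\hat g\|_\infty+\|g\|_\infty$ in $X_\infty$. The sum is bounded by the Cauchy-Schwarz inequality, since $\sum_{j,k}T^{1-2r}<\infty$.
\end{proof}

\begin{coro}\label{easy}
Let $1\le p\le\infty$ and $m(\tau)=\int K(u)e^{-iu\tau}du$, where $\int|K(u)|e^{\delta|u|}du<\infty$. If $\br\tau m(\tau)$ is bounded on $\RR$, then $m(A)$ is bounded on $X_p$.
\end{coro}

\begin{proof}
By \eqref{dual} assume $p\ge2$. Then $U(e^u)$ has norm $e^{\delta u}$ on $L^p(\RR)$, so $m(A)$ and $m(-A)$ are bounded there. Apply Proposition \ref{embed} with $r=1$, and then \eqref{lower}.
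\end{proof}

\section{The Spectrum and Its Eigenfunctions}\label{s5}

\subsection{Proof of Theorem \ref{spec}}
By Lemma \ref{reduce} we may replace $\Delta_s$ by $D_s=x\frac d{dx}+s$ on $X_p$.

\emph{The kernel.} Suppose that $0\ne f\in X_p$ and $D_sf=0$. Since $f\in L^p_{\rm loc}$, it is a linear combination of $h_{0,s}$ and $h_{1,s}$. No such function is in $L^2(\RR)$, so $p<2$, and local integrability gives $\sigma<1/p$. Since $D_{1-s}\hat f=0$, also $1-\sigma<1/p$. Thus $s\in\Sigma_p^\circ$. In that case Lemma \ref{lerch} shows that both $h_{k,s}$ lie in the kernel.

\emph{The exterior of the strip.} Let $s\notin\Sigma_p$. Corollary \ref{easy} applies to $m(\tau)=(s-\frac12-i\tau)^{-1}$, for which $K(u)$ is $\pm e^{(s-1/2)u}$ on the half-line where this function decays, and zero on the other. The identity $D_sm(A)g=g$ holds on $L^2$, hence on $X_p$ by restriction or continuity. So $D_s$ has a bounded inverse.

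For such $s$ and $p<\infty$, the annihilator of $D_s\sS$ is the kernel of $D_{1-s}$ in $X_{p'}$, which is zero. Therefore $\sS$ is a core. Consequently, for every $s$, the Banach adjoint of $D_s$ on $X_p$ is $-D_{1-s}$ on $X_{p'}$.

\emph{The interior, for $p>2$.} Let $s\in\Sigma_p^\circ$. If $f,g\in X_p$ and $g=D_sf$, then $\sM_kg(w)=(s-w)\sM_kf(w)$ on the critical line, and hence on $\Sigma_p^\circ$. So $\sM_0g(s)=\sM_1g(s)=0$, which is the stated orthogonality condition.

For the converse, let $g\in X_p$ and define integrals in $\sS'$ by
\[
R^+g=\int_0^1g(t\,\cdot)\,t^{s-1}dt,\qquad R^-g=-\int_1^\infty g(t\,\cdot)\,t^{s-1}dt .
\]
Since $1/p<\sigma<1-1/p$, Minkowski's inequality gives $\|R^+g\|_p\ll_s\|g\|_p$ and $\|\sF R^-g\|_p\ll_s\|\hat g\|_p$. The identity $D_s[t^{s-1}g(tx)]=\partial_t[t^sg(tx)]$ shows that $D_sR^\pm g=g$. Moreover
\[
R^+g-R^-g=\hf\sum_{k=0,1}\sM_kg(s)\,h_{k,s}.
\]
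For $g\in\sS$ this is a change of variable. It extends by density to $X_q\supset X_p$, where $q\in(2,p]$ is finite and $s\in\Sigma_q^\circ$.

Now suppose that both $\sM_kg(s)$ vanish. Then $f=R^+g=R^-g$ satisfies $f,\hat f\in L^p(\RR)$. We claim that $f\in L^2$. If $\sigma\ne\frac12$, one of the two integrals converges in $L^2$. If $\sigma=\frac12$, then $\sM_kg(w)/(s-w)$ is square integrable on the critical line, because $\sM_kg$ is holomorphic and vanishes at $s$. This gives $f_1\in L^2$ with $D_sf_1=g$. The difference $f-f_1$ is locally in $L^2$ and is a combination of the $h_{k,s}$, so it is zero. This proves the claim. Since also $Df\in L^2$, Proposition \ref{embed} gives $f\in X_p$.

\emph{The interior, for $p<2$.} The adjoint of $D_s$ has just been shown to be injective with closed range. By the closed range theorem $D_s$ is surjective.

\emph{The boundary.} For $p\ne2$ the spectrum is closed, so it corresponds exactly to $\Sigma_p$. For $p=2$ this follows from the Mellin transform. A boundary point of the spectrum is an approximate eigenvalue. So for $s\in\partial\Sigma_p$ the injective operator $D_s$ is not bounded below, and its range is not closed. \qed

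\subsection{Proof of Theorem \ref{muntz}}
By the Hahn-Banach theorem, the span fails to be dense if and only if there is a nonzero $g\in X_{p'}$ for which both functions $G_k(z)=\sM_kg(\frac12+iz)$ vanish at every $\tau_j$.

Suppose that such a $g$ exists, and choose $k$ with $G_k\not\equiv0$. We argue as Shapiro and Shields \cite{SS} do for zeros on a radius. By Lemma \ref{lerch},
\[
|G_k(z)|\ll_g(1+|z|)(\delta-|\Im z|)^{-2}.
\]
The map $\zeta=e^{\pi z/(2\delta)}$ takes the strip $|\Im z|<\delta$ onto the right half-plane. For $\Re\zeta>1$ we have $|z|\ll|\zeta|$ and $\delta-|\Im z|\gg\cos(\arg\zeta)\ge|\zeta|^{-1}$. So $\zeta^{-3}G_k$ is bounded on $\Re\zeta>1$. The Blaschke condition shows that $\sum e^{-\pi\tau_j/(2\delta)}$ converges when taken over $\tau_j\ge1$. The terms with $\tau_j\le-1$ are treated symmetrically, and only finitely many terms remain.

Conversely, suppose that the sum converges. With the convention $\sgn(0)=1$, the product
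\[
b(z)=\prod_j\sgn(\tau_j)\tanh\frac{\pi(\tau_j-z)}{4\delta}
\]
converges locally uniformly on $|\Im z|<2\delta$. Its zeros there are exactly the $\tau_j$, and $|b|\le1$ on $|\Im z|\le\delta$. Logarithmic differentiation gives
\[
|b'(x\pm i\delta)|\le\frac\pi{2\delta}\sum_j\operatorname{sech}\frac{\pi(x-\tau_j)}{2\delta}\le\frac{\pi}{\delta}\,e^{\pi|x|/(2\delta)}\sum_je^{-\pi|\tau_j|/(2\delta)} .
\]
So $m(z)=b(z)e^{-z^2}$ and its derivative are square integrable on the lines $\Im z=\pm\delta$. Write $m(\tau)=\int K(u)e^{-iu\tau}du$. By the theorems of Cauchy and Plancherel, $\br ue^{\delta|u|}K(u)\in L^2$. Hence Corollary \ref{easy} applies. For any nonzero $g_0\in\sS$, the function $g=m(A)g_0$ is a nonzero element of $X_{p'}$ with the required zeros. \qed

\section{Spectral Multipliers}\label{s6}

By \eqref{dual} we may assume $2<p<\infty$ in proving parts (1) and (2) of Theorem \ref{mult}.

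\subsection{The necessary condition}

\begin{lemma}\label{edge}
Let $m\in L^\infty(\RR)$. The operators $m(A)$ and $m(-A)$ are both bounded on $L^p(\RR)$ if and only if $m\in\fM_p$. The sum of their norms is then $\|m\|_{\fM_p}$.
\end{lemma}

\begin{proof}
On each half-line put $\tilde f(v)=e^{v/2}f(\pm e^v)$. Then $A=i\,d/dv$, and $m(A)$ is convolution with a tempered distribution $K$. The $L^p$-norm of $f$ on the half-line is that of $e^{-\delta v}\tilde f$. So the two operators are bounded exactly when $e^{-\delta v}K$ and $e^{\delta v}K$ are convolution operators on $L^p(\RR)$, and the norms agree.

In that case these two distributions have bounded Fourier transforms. For $|y|<\delta$,
\[
e^{yv}K=\frac{\sinh(\delta+y)v}{\sinh2\delta v}\,e^{\delta v}K+\frac{\sinh(\delta-y)v}{\sinh2\delta v}\,e^{-\delta v}K .
\]
The two fractions are the Fourier transforms of the Poisson kernels of the strip. Thus the Fourier-Laplace transform of $K$, which is holomorphic in the strip and extends $m$, is the Poisson integral of the two bounded functions. Conversely, if $m\in\fM_p$, Cauchy's theorem identifies the Fourier transforms of $e^{\pm\delta v}K$ with the boundary functions of $m$.
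\end{proof}

\begin{proof}[Proof of Theorem \ref{mult}(1)]
Let $C$ be the norm of $m(A)$ on $X_p$. For $f\in C_c^\infty(-\frac12,\frac12)$ we have $\|f\|_{X_p}=\|f\|_p$, so \eqref{lower} gives $\|m(A)f\|_p\le C\|f\|_p$. Since $m(A)$ commutes with dilations, this holds for all $f\in C_c^\infty(\RR)$. The same applies to the Fourier conjugate $m(-A)$. Now use Lemma \ref{edge}.
\end{proof}

\subsection{The sufficient condition}
The main estimate is the following.

\begin{prop}\label{bulk}
Let $M(\tau)=\int K(u)e^{-iu\tau}du$, where $K$ is a distribution supported in $(-\log2,\log2)$. Suppose that $\Lambda\ge1$ and
\[
|M^{(\nu)}(\tau)|\le\Lambda^\nu\br\tau^{-\nu}\qquad(\nu=0,1,2,\ |\Im\tau|\le1).
\]
Then $\|S(M(A)f)\|_q\ll\Lambda\|f\|_{X_q}$ for $2<q<\infty$.
\end{prop}

\begin{proof}
Put $E=E_{jk}=\Pi_{jk}M(A)$.

\emph{Step 1: commutators.} On $\sS$ we have $M(A)=\int K(u)U(e^u)\,du$. Put $M_\pm(\tau)=M(\tau)-M(\tau\pm i)$. The relations $U(t)Q=tQU(t)$ and $U(t)P=t^{-1}PU(t)$ give
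\[
[Q,M(A)]=QM_+(A),\qquad[P,M(A)]=PM_-(A).
\]
Let $M_{+-}=(M_+)_-$. By \eqref{rules},
\begin{align*}
2^k[Q,E]&=\sB M(A)+T\sB M_+(A),\\
2^j[P,E]&=\sB M(A)+T\sB M_-(A),\\
T[P,[Q,E]]&=\sB M(A)+T\sB M_+(A)+T\sB M_-(A)+T^2\sB M_{+-}(A).
\end{align*}
On $\RR$ we have $|M_\pm|\ll\Lambda\br\tau^{-1}$ and $|M_{+-}|\ll\Lambda^2\br\tau^{-2}$. By \eqref{HS}, $\|E\|_{\rm HS}\ll T^{1/2}$, and the three displayed operators have Hilbert-Schmidt norms $\ll\Lambda T^{1/2}$, $\Lambda T^{1/2}$ and $\Lambda^2T^{1/2}$, respectively.

\emph{Step 2: a pointwise bound.} Write the integral kernel of $E$ as $E(x,x+v)=\int\kappa(u,v)e(ux)\,du$. Then $\|\kappa\|_2=\|E\|_{\rm HS}$. Taking the commutator with $Q$ multiplies $\kappa$ by $-v$, and taking it with $P$ multiplies $\kappa$ by $u$. So Step 1 says that
\[
\iint|\kappa|^2\rho\,du\,dv\ll T,\qquad\rho(u,v)=\Big(1+\frac{4^ju^2}{\Lambda^2}\Big)\Big(1+\frac{4^kv^2}{\Lambda^2}\Big).
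\]
In particular $\kappa$ is integrable, and
\[
\sW Ef(a,c)=\iint\kappa(u,v)\,e(uc)\,\sW f(a+u,c+v)\,du\,dv .
\]
The function $w_{jk}=T/(\pi^2\Lambda^2\rho)$ is a product of two Poisson kernels. By the Cauchy-Schwarz inequality,
\[
|\sW Ef|^2\ll\Lambda^2\,w_{jk}*|\sW f|^2 .
\]
For $\Psi\ge0$ on $\RR^2/\ZZ^2$, the function $\sup_{j,k}w_{jk}*\Psi$ is dominated by the iterated Hardy-Littlewood maximal function of $\Psi$. That maximal operator is bounded on $L^{(q/2)'}$. Testing against $\Psi\in L^{(q/2)'}$ and using Lemma \ref{LP}, we get
\begin{equation}\label{vv}
\Big\|\Big(\sum_{j,k}|\sW E_{jk}\tilde\Pi_{jk}f|^2\Big)^{1/2}\Big\|_q\ll\Lambda\|\tilde Sf\|_q\ll\Lambda\|f\|_{X_q}.
\end{equation}

\emph{Step 3: removing $\tilde\Pi_{jk}$.} The operator $M(A)$ dilates the supports of $f$ and $\hat f$ by factors between $\frac12$ and $2$. Hence $E=E\tilde\phi_k(P)$, and
\[
Ef-E\tilde\Pi_{jk}f=\Pi_{jk}h,\qquad h=M(A)(1-\tilde\phi_j(Q))\tilde\phi_k(P)f .
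\]
Here $\|h\|_2\ll\|f\|_2$, and $h$ vanishes on $2^{j-2}<|x|<2^{j+2}$. So the supports of $h$ and $\phi_j$ are at distance at least $2^{j-2}$. The convolution kernel of $\phi_k(P)$ has $L^2$-norm $\ll2^{k/2}T^{-2}$ on $|y|\ge2^{j-2}$. Therefore
\[
\|\Pi_{jk}h\|_{X_\infty}\ll2^j\|\Pi_{jk}h\|_\infty\ll T^{-1}\|f\|_2 .
\]
This is summable in $j,k$. Together with \eqref{vv} it proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mult}(2)]
Normalize so that $\|m\|_{\fM_p}+\|m\|_{(\beta)}=1$. Let $f\in X_p$ and $g=m(A)f$. Lemma \ref{edge} and \eqref{lower} give $\|g\|_p+\|\hat g\|_p\ll\|f\|_{X_p}$. By Lemma \ref{LP} it remains to bound $\|Sg\|_p$.

Choose $\omega(\tau)=\int K_0(u)e^{-iu\tau}du$ with $K_0\in C_c^\infty(-\log2,\log2)$ and $\int\omega=1$. Then $|m-m*\omega|\ll\br\tau^{-\beta}$. Since $\beta\ge\delta$, the last assertion of Proposition \ref{embed} shows that $m-m*\omega$ contributes $\ll\|f\|_2\le\|f\|_{X_p}$.

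The function $\mu(y)=m(\sinh y)$ is bounded and uniformly H\"older of order $\beta$. Mollifying at the scales $2^{-\ell}$ gives $\mu=\sum_{\ell\ge0}\mu_\ell$ with $\|\mu_\ell^{(\nu)}\|_\infty\ll2^{\ell(\nu-\beta)}$ for $\nu\le2$. Put $M_\ell=(\mu_\ell\circ\operatorname{arsinh})*\omega$. Then $m*\omega=\sum_\ell M_\ell$ uniformly on $\RR$. Since $\omega$ decays rapidly on $|\Im\tau|\le1$, we have there
\[
|M_\ell^{(\nu)}(\tau)|\ll2^{\ell(\nu-\beta)}\br\tau^{-\nu}\qquad(\nu=0,1,2).
\]
Hence \eqref{HS} and Proposition \ref{bulk} give, for $p<q<\infty$,
\[
\|S(M_\ell(A)f)\|_2\ll2^{-\ell\beta}\|f\|_{X_2},\qquad\|S(M_\ell(A)f)\|_q\ll2^{\ell(1-\beta)}\|f\|_{X_q}.
\]
Apply the Riesz-Thorin theorem to the $\ell^2$-valued linear map $\sW f\mapsto(\sW\Pi_{jk}M_\ell(A)f)_{j,k}$. It gives
\[
\|S(M_\ell(A)f)\|_p\ll2^{\ell(\vartheta-\beta)}\|f\|_{X_p},\qquad\vartheta=\frac{\delta}{1/2-1/q}.
\]
Since $\beta>2\delta$, we can choose $q$ so large that $\vartheta<\beta$. Summing over $\ell$ finishes the proof.
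\end{proof}

With Mikhlin's theorem on $\RR$ and $\beta=1$ we obtain a convenient special case.

\begin{coro}\label{mikh}
If $m$ is holomorphic near the strip $|\Im\tau|\le\frac12$ and $|m|+\br\tau|m'|\le C$ on it, then $\|m(A)\|_{X_p\to X_p}\ll C$ for $1<p<\infty$.
\end{coro}

\subsection{Failure at the critical order}
We transplant to the plane, in the manner of Kenig, Stanton and Tomas \cite{KST}. Let $A_0=\frac1{2\pi}\partial_x\partial_y$ on $\RR^2$. Its Fourier symbol is $-2\pi\xi\eta$.

\begin{lemma}\label{trans}
For $\mu\in C_0(\RR)$ and $1\le p\le2$,
\[
\|\mu(A_0)\|_{L^p(\RR^2)\to L^p(\RR^2)}\le\liminf_{R\to\infty}\|\mu(R^{-2}A)\|_{X_p\to X_p}.
\]
\end{lemma}

\begin{proof}
Define contractions $J_R:L^2(\RR^2)\to L^2(\RR)$ by $\sW J_R\Phi(a,c)=R\,\Phi(Ra,Rc)$ for $|a|,|c|<\frac12$. For $\Phi\in C_c^\infty$ and large $R$, the formula for $\Delta_L$ gives
\[
R^{-2}AJ_R\Phi=J_R\big(A_0\Phi+iR^{-2}(y\partial_y+\hf)\Phi\big).
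\]
Consider the set of $\mu\in C_0(\RR)$ such that $\|\mu(R^{-2}A)J_R\Phi-J_R\mu(A_0)\Phi\|_2\to0$ for all $\Phi\in L^2$. It is a closed subalgebra. It contains $(\tau\pm i)^{-1}$, by the last display and the density of $(A_0\pm i)C_c^\infty$ in $L^2$. By the Stone-Weierstrass theorem it is all of $C_0(\RR)$.

So for $\Phi\in C_c^\infty$ the functions
\[
R^{-1}\sW[\mu(R^{-2}A)J_R\Phi](x/R,y/R)\,\mathbf 1_{|x|,|y|<R/2}
\]
converge in $L^2(\RR^2)$ to $\mu(A_0)\Phi$. Their $L^p$-norms are at most $\|\mu(R^{-2}A)\|_{X_p\to X_p}\|\Phi\|_p$. Apply Fatou's lemma along a suitable subsequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mult}(3)]
By \eqref{dual} we may now take $1<p<2$. Put $\beta=2\delta\in(0,1)$. If the assertion were false, the closed graph theorem would give
\begin{equation}\label{cg}
\|m(A)\|_{X_p\to X_p}\ll\|m\|_{\fM_p}+\|m\|_{(\beta)}.
\end{equation}
For $\lambda_1\ge1$ and $\lambda_{\ell+1}\ge2\lambda_\ell$, put
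\[
\mu(\tau)=\frac1{1+\tau^2}\sum_{\ell=1}^n\lambda_\ell^{-\beta}e^{i\lambda_\ell\tau}.
\]
The implied constants below do not depend on $n$ or the $\lambda_\ell$. Since $\sum_\ell\lambda_\ell^{-\beta}\min(2,\lambda_\ell|h|)\ll|h|^\beta$, we have $\|\mu\|_{(\beta)}\ll1$. Hence $m_R(\tau)=\mu(R^{-2}\tau)$ satisfies $\|m_R\|_{(\beta)}\ll1$ for $R\ge1$. Also
\[
\|m_R\|_{\fM_p}\ll\sum_\ell\lambda_\ell^{-\beta}e^{\delta\lambda_\ell/R^2}\ll1\qquad(R^2\ge\lambda_n).
\]
By \eqref{cg} and Lemma \ref{trans}, $\mu(A_0)$ has norm $\ll1$ on $L^p(\RR^2)$. Apply it to $(1+A_0^2)\Gamma$, where $\Gamma=e^{-\pi(x^2+y^2)}$. This gives
\begin{equation}\label{contra}
\Big\|\sum_{\ell=1}^ng_{\lambda_\ell}\Big\|_p\ll1,\qquad g_\lambda=\lambda^{-\beta}e^{i\lambda A_0}\Gamma .
\end{equation}
A Gaussian integral shows that
\[
|g_\lambda(x,y)|=\frac{\lambda^{-\beta}}{\sqrt{1+\lambda^2}}\exp\Big(-\pi\frac{x^2+y^2}{1+\lambda^2}\Big).
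\]
Since $\beta=2/p-1$, as $\lambda\to\infty$ we have $\|g_\lambda\|_p^p\to1/p$, while $g_\lambda\to0$ uniformly. It follows that $\|G+g_\lambda\|_p^p\to\|G\|_p^p+1/p$ for each $G\in L^p(\RR^2)$, as one sees by approximating $G$ by a compactly supported function. Choosing the $\lambda_\ell$ successively large, we can make the left side of \eqref{contra} at least $(n/2p)^{1/p}$. This is a contradiction for large $n$.
\end{proof}

\section{Eisenstein Expansions and Dilations}\label{s7}

\subsection{Proof of Theorem \ref{expand}}
(1) Write $F=\sW_{N,d}(\chi)f$. The inner products converge absolutely by Lemma \ref{lerch}, and
\[
\br{F,L^\pm(\hf+i\tau)}=C_{N,d}^{-1/2}\sM_kf(\hf+i\tau).
\]
This function of $\tau$ is in $L^2$. The absolute convergence of the $\tau$-integral now follows from \eqref{point} and the proof of Lemma \ref{reduce}. Pairing with Schwartz functions and using the unitarity of $(\sM_0,\sM_1)$ gives
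\[
e^{-\epsilon A^2}f=\frac1{4\pi}\sum_k\int e^{-\epsilon\tau^2}\sM_kf(\hf+i\tau)\,h_{k,1/2+i\tau}\,d\tau ,
\]
which is the stated formula.

(2) Each $G_\epsilon$ is bounded by Corollary \ref{easy}. For $1<p<\infty$ the bound is uniform in $0<\epsilon\le1$, by Corollary \ref{mikh}. For $f\in\sS$, the function $G_\epsilon f-f=-\int_0^\epsilon G_uA^2f\,du$ therefore has norm $O(\epsilon)$ in $X_p$. Convergence for all $f\in X_p$ follows by density.

The symbol $e^{-4\pi^2\xi^2\eta^2}$ of $e^{-A_0^2}$ is not uniformly continuous, so it is not a multiplier of $L^1(\RR^2)$. By Lemma \ref{trans} and \eqref{dual}, the norms of $G_\epsilon$ on $X_1$ and on $X_\infty$ tend to infinity. The uniform boundedness principle gives divergence in both spaces.

(3) Suppose that $f$ and $g=\mathbf 1_{[-T,T]}(A)f$ are both in $X_p$. The holomorphic functions $\sM_kg$ vanish on a half-line, so they vanish identically. Then the $\sM_kf$ vanish on a segment, and hence $f=0$. \qed

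\subsection{Proof of Theorem \ref{dil}}
Since $U(-1)=\sF^2$ is an isometry, we may assume $t>0$. Then $U(t)\br A^{-r}$ is a function of $A$, and \eqref{dual} applies. By Corollary \ref{mikh}, $\br A^{-r}$ is bounded on $X_p$.

For an integer $n\ge1$, the operator $n^{-1/2}U(n)$ corresponds to the Hecke operator
\[
F\mapsto\frac1n\sum_{\nu=0}^{n-1}F\Big(\frac{a+\nu}n,nc\Big),
\]
which is bounded on $\sH_1^p$. Also $U(1/n)=\sF U(n)\sF^{-1}$. This settles rational $t$, as in \cite{LL4}. For $r\ge\delta$ take $p>2$. Boundedness then follows from Proposition \ref{embed} and \eqref{lower}, because $U(t)$ and $U(1/t)$ are bounded on $L^p(\RR)$.

Now let $t$ be irrational, $r<\delta$ and $p<2$. There are arbitrarily large integers $R$ with $|t-b/R|\le R^{-2}$ for some integer $b$ prime to $R$. Fix a nonzero $\psi\in C_c^\infty(-1,1)$ and put
\[
f_R(x)=\sum_{l\in\ZZ}\psi(l/R)\,\psi(R(x-l)).
\]
For $|c|\le\frac12$ we have $\sW f_R(a,c)=\psi(Rc)\sum_l\psi(l/R)e(la)$. Hence $\|f_R\|_2\asymp1$ and $\|f_R\|_{X_p}\ll R^{1-2/p}=R^{-2\delta}$. Applying $R^{-2}A$ to $f_R$ gives a bounded linear combination of functions of the same type, with other fixed functions in place of the two factors $\psi$. So $(1+R^{-4}A^2)f_R$ obeys the same bound in $X_p$. Corollary \ref{mikh} applies uniformly in $R$ to $R^{-2r}(1+\tau^2)^{r/2}(1+R^{-4}\tau^2)^{-1}$. Therefore
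\begin{equation}\label{small}
\|\br A^rf_R\|_{X_p}\ll R^{2(r-\delta)}\to0 .
\end{equation}

On the other hand, $f_R(t(n+c))\ne0$ requires $|n+c|\le2R/t$ and $|tn+tc|_\TT\le1/R$. As $n$ runs over $R$ consecutive integers, $bn$ runs over all residues modulo $R$, so the second condition holds at most five times. Thus $g=U(t)f_R$ satisfies $\|g\|_{X_\infty}\ll_t1$. Since
\[
1\ll\|g\|_2^2\le\|g\|_{X_\infty}\|g\|_{X_p},
\]
we get $\|U(t)f_R\|_{X_p}\gg_t1$. With \eqref{small} this shows that $U(t)\br A^{-r}$ is unbounded. \qed

\section{Concluding Remarks}

\subsection{The whole nilmanifold}
By Lemma \ref{reduce} and Theorem \ref{spec}, the spectrum of $\Delta_L$ on $\sH_N^p$ is the strip $|\Re\lambda|\le|N|\delta$. For $p<2$ its interior points are eigenvalues with eigenspaces of dimension $2|N|$. Each $\sH_N^p$ is the range of a bounded projection on $L^p(H(\ZZ)\backslash H(\RR))$ which commutes with $\Delta_L$. So on the whole nilmanifold the spectrum is $\CC$ for every $p\ne2$.

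\subsection{Further questions}
Theorem \ref{mult} characterizes the $L^p$-multipliers among functions with more than $2\delta$ derivatives, but it does not describe all multipliers. Such a description would have to be arithmetic. Indeed $t^{-i\tau}$ lies in $\fM_p$ for every $t>0$, yet by Theorem \ref{dil} it is a multiplier only for rational $t$. The convergence in Theorem \ref{expand}(2) is in norm. We do not know whether $\mathbf 1_{[-T,T]}(A)F\to F$ almost everywhere for every $F\in\sH^2$.

\end{document}
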